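# Real rational quartics through eleven points and Fulton's question in real enumerative geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eleven general points of the complex projective plane lie on 620 rational curves of degree four. When the points are real, at least 240 of these curves are known to be real. We prove that the points can be chosen so that all 620 curves are real. This settles the first open case of the question of Fulton and Sottile on the reality of Kontsevich's numbers. It follows that the possible numbers of real rational quartics through eleven general real points are exactly the even numbers from 240 to 620.

## 1. Introduction

A finite collection of numbers and points will be called *generic* if the numbers and the affine coordinates of the points are algebraically independent over $\mathbb Q$. For a generic configuration $\omega$ of eleven real points in the plane, let $r(\omega)$ be the number of real rational quartics through $\omega$.

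**Theorem 1.** *The values taken by $r$ are exactly the even numbers from $240$ to $620$.*

Fulton [7, p. 55] asked how many solutions of an enumerative problem can be real. Sottile [13] singled out the following instance. Let $N_d$ be Kontsevich's number [10] of rational plane curves of degree $d$ through $3d-1$ generic points.

**Problem.** *For which $d$ are there $3d-1$ real points such that all $N_d$ curves are real?*

The cases $d=1,2$ are trivial. For $d=3$ we have $N_3=12$, and the number of real cubics takes the values $8$, $10$ and $12$ [5]. For $d=4$ the following was known.

**Theorem A.** *Through eleven generic points pass exactly $620$ rational quartics* (Zeuthen; see [10], [17]). *If the points are real, then at least $240$ of these quartics are real* (Welschinger [16]; the value is computed in [8]). *For some real configurations exactly $240$ are real* (Rey; see [1], [3]).

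Our main result is

**Theorem 2.** *There is a generic configuration of eleven real points for which all $620$ rational quartics are real.*

Theorem 1 follows from Theorems A and 2 by a wall-crossing argument. The Problem remains open for $d\ge5$.

All solutions can be real for the $3264$ conics tangent to five conics (Ronga, Tognoli and Vust [11]) and for Schubert problems on Grassmannians (Vakil [14]). The work closest to ours is that of Brugallé and Puignau [3], who proved the same for conics meeting linear subspaces of $\mathbb P^n$. In the plane they list $d\le3$ as the known cases, and we are not aware of later progress. Their tool is the floor decomposition of Brugallé and Mikhalkin [2]. For plane quartics this decomposition has edges of weight three. The corresponding gluing parameters are cube roots, so it cannot make all the curves real.

We prove Theorem 2 in Sections 2–6, by four successive degenerations in which only square roots occur. In Section 3, four of the points go to infinity along vertical lines. This reduces the theorem to several problems about the other seven points, with conditions on signs. In Section 4 we construct six of the seven points explicitly, sending four of them to infinity along horizontal lines. The seventh point is added in Section 5, in two steps.

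The main difficulty is to make all the radicands positive at once. The conics through the first four points cut an involution on a line. We place the seventh point almost exactly over the centre of this involution, and use a similar arrangement for the six points.

We do not classify the possible limits of quartics. We only exhibit limits which account for at least $620$ curves. Theorem A then shows that there are no others and that none is multiple, and this forces reality (Section 6). Comparisons of this kind with an enumerative upper bound are used in [6] and [3]. The gluing is a simple case of Viro's patchworking [15]. Lemma 2 is the familiar smoothing of a tangency of order two, as in [4] and [12]; we include its short proof. Theorem 1 is derived in Section 7.

We work in the affine plane with coordinates $x,y$, and put $w=xy$. A *node* of a curve $F=0$ is a nondegenerate critical point of $F$ with critical value $0$. We say that a statement holds *by dimension* if it follows from the fact that a family of curves of dimension less than $m$ has no member through $m$ generic points.

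## 2. Auxiliary problems, necks and limit solutions

We consider the following problems, where $f,g,h$ are unknown polynomials in $x$. The *data* of a problem are the given points and the parameters in parentheses.

| Problem | Curves | Bounds on $\deg g$, $\deg h$ | Points | Nodes | Expected number |
|---|---|---|---|---|---|
| $Q$ | irreducible quartics | | 11 | 3 | 620 |
| $A(a)$ | $(x-a)^2y^2+gy+h$, with $g(a)\ne0$ | 3, 4 | 7 | 2 | 49 |
| $B(a,b)$ | $(x-a)(x-b)y^2+gy+h$, containing no vertical line | 3, 4 | 7 | 2 | 69 |
| $C(c)$ | $x^2y^2+gy+h$, with $g(0)=-c$ | 3, 4 | 6 | 2 | 48 |
| $D$ | $w^2+gw+h$, satisfying (1) | 2, 4 | 6 | 1 | 14 |
| $E$ | $fy^2+gy+h$, with $\deg f\le1$ | 2, 3 | 7 | 1 | 12 |
| $G(a)$ | $(x-a)y^2+gy+h$ | 2, 3 | 6 | 1 | 10 |
| $H$ | $xy^2+xgy+h$, with $h(0)\ne0$ | 1, 3 | 5 | 1 | 7 |
| $S$ | $(x-\alpha)^2(x-\gamma)y+h$, with $\alpha\ne\gamma$, $h(\alpha)\ne0$ | –, 4 | 7 | 0 | 4 |

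In Problem $S$ the numbers $\alpha,\gamma$ are also unknown. In Problem $D$ we require that, for some $k$,
$$w^2+g(0)w+h(0)=(w-k)^2,\qquad k\ne0,\qquad g'(0)k+h'(0)\ne0. \tag{1}$$

A *solution* is a curve of the indicated form through the given points, with the indicated number of marked nodes. Only isolated solutions are counted. For generic data all solutions are irreducible by dimension. They then have no unmarked nodes, so distinct solutions are distinct curves.

The *side* of a real solution of $A$, $S$ or $D$ is, respectively, the sign of
$$-g(a),\qquad -h(\alpha)/(\alpha-\gamma),\qquad -k\,\bigl(g'(0)k+h'(0)\bigr).$$
It is the sign of $y$ on the real branch that goes to infinity as $x\to a$, $x\to\alpha$ or $x\to0$.

A marked node imposes one holomorphic equation, the vanishing of the nearby critical value. So near a solution each problem is a system with as many equations as unknowns. An isolated zero of such a system *persists*: every small holomorphic perturbation of the system has zeros near it, and they are all isolated.

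Let $n_X$ be the largest number of solutions of Problem $X$ over all complex data. It is finite by Bézout's theorem.

**Lemma 1.** *For generic data Problem $X$ has $n_X$ solutions. If for some real data it has $n_X$ real solutions, then for all nearby real data it has $n_X$ real solutions close to them.*

*Proof.* The set of data with $n_X$ solutions is constructible over $\mathbb Q$, and it is open in the usual topology by persistence. Hence it contains all generic data. In the second statement there is exactly one solution near each given one, so that solution equals its conjugate. ∎

In particular $n_Q\le620$ by Theorem A. We call a problem *exact* if $n_X$ is the expected number in the table. In Sections 3–5 we prove some inequalities for the $n_X$ unconditionally, and some reality statements assuming exactness. In Section 6 exactness is deduced from the inequalities alone.

We next describe the gluing. Let $F_k(x)$ be finitely many polynomials, $k\in\mathbb Z$. Their coefficients depend holomorphically on a vector $z$ of unknowns near $z_0$, and on $\varepsilon$ near $0$. Put
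$$F^-=\sum_{k\le0}F_ky^k,\qquad F^+=\sum_{k\ge0}F_ky^k,\qquad \Phi=F^-+\sum_{k>0}\varepsilon^kF_ky^k. \tag{2}$$
We call $F^-=0$ the *lower curve*, $F^+=0$ the *upper curve*, and $y=0$ the *axis*.

Off the axis, $\Phi(x,y)\to F^-$ and $\Phi(x,y/\varepsilon)\to F^+$ as $\varepsilon\to0$. So the condition that $\Phi$ vanish at a fixed point becomes, in the limit, a point condition on the lower curve. The condition that $\Phi$ vanish at $(x_0,y_0/\varepsilon)$ becomes the condition that the upper curve contain $(x_0,y_0)$. Each node of the lower or upper curve off the axis gives a critical value of $\Phi$ that is holomorphic in $(z,\varepsilon)$.

A *neck* is a root $\alpha$ of $F_0$ of multiplicity exactly two, at $(z,\varepsilon)=(z_0,0)$, such that $F_1(\alpha)F_{-1}(\alpha)\ne0$.

**Lemma 2.** *Let $\alpha$ be a neck and $\varepsilon=s^2$. There are holomorphic functions $\varphi_\pm(z,s)$ near $(z_0,0)$ with the following properties.*

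1. *$\varphi_\pm(z,0)=0$ if and only if $F_0$ has a double root near $\alpha$.*
2. *For $s\ne0$, they are the values of $\Phi$ at two nondegenerate critical points, and $\varphi_+\ne\varphi_-$.*
3. *If the $F_k$ are real for real $(z,\varepsilon)$, the point $z_0$ is real, and $F_1(\alpha)F_{-1}(\alpha)>0$, then $\varphi_\pm$ are real for real $(z,s)$.*

*Proof.* With $y=\rho/s$ we have
$$\Phi=F_0+s\,(F_1\rho+F_{-1}/\rho)+O(s^2).$$
At $s=0$ the equations $\Phi_x=0$ and $s^{-1}\Phi_\rho=0$ become $F_0'=0$ and $\rho^2=F_{-1}/F_1$. They have two solutions $(\alpha,\pm\rho_0)$, with Jacobian $2F_0''F_{-1}/\rho^3\ne0$. The implicit function theorem gives two critical points, which are real under the assumptions of 3. The critical values are $\varphi\pm2s\rho F_1+O(s^2)$, where $\varphi$ is the critical value of $F_0$ near $\alpha$. ∎

A real neck is *positive* if $F_1(\alpha)F_{-1}(\alpha)>0$. Near a real neck the lower curve has a branch $y\approx-F_{-1}/F_0$ going to infinity. The upper curve has a branch $y\approx-F_0/F_1$ tangent to the axis. We call the signs of $y$ on these branches the *sides* of the two curves. Thus a neck is positive exactly when the two sides agree.

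Now suppose that the data of a problem depend on $\varepsilon$. Suppose also that, after rescaling the unknowns and equations, the system is holomorphic in $\sqrt\varepsilon$ near $0$. An isolated zero of the system at $\varepsilon=0$ is a *limit solution*.

We allow one of the marked nodes to come from a neck. There are then two systems with the same limit, one containing $\varphi_+=0$ and the other $\varphi_-=0$. The *weight* of a limit solution is $2$ if it has a neck, and $1$ otherwise.

**Lemma 3.** *Suppose that distinct limit solutions of Problem $X$ have total weight $n$, and that the curves arising from them satisfy the open conditions in the table. Then $n\le n_X$. If moreover $n=n_X$, the data and the limit solutions are real, and all necks are positive, then for small $\varepsilon>0$ the problem has $n_X$ real solutions.*

*Proof.* By persistence each system has a zero near each of its limit solutions. These give $n$ distinct solutions; for the two systems of a neck this follows from $\varphi_+\ne\varphi_-$. If $n=n_X$, each of these zeros is unique. The systems are invariant under conjugation, so the zeros are real. ∎

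The conics through four points $q_1,\dots,q_4$ cut on the axis the pairs of an involution $\iota$. Let $a_{ij}$ be the point where the line $q_iq_j$ meets the axis.

**Lemma 4.** *Let $q_i=(t_i^2,t_i)$, where the $t_i$ are distinct positive numbers with product $1$. Then $a_{ij}=-t_it_j$ and $\iota(x)=1/x$. The conic through $q_i,q_j,q_k$ tangent to the axis at $\alpha$ is $(x-\alpha)^2+F_1(x)y+F_2y^2$, where*
$$F_1(\alpha)=-\frac{(\alpha+t_it_j)(\alpha+t_it_k)(\alpha+t_jt_k)}{t_it_jt_k}.$$

*Proof.* The formula for $a_{ij}$ is immediate, and the three pairs $\{a_{ij},a_{kl}\}$ determine $\iota$.

Substitute $x=y^2$ in the conic. We obtain a monic quartic in $y$ with roots $t_i,t_j,t_k$ and $\alpha^2/(t_it_jt_k)$. If $e_1,e_3$ are the elementary symmetric functions of these roots, then $F_1(x)=-e_1x-e_3$. Setting $x=\alpha$ gives the formula. ∎

**Lemma 5.** $n_H\le7$.

*Proof.* The curves $xy^2+xgy+h$ through five generic points form a pencil, in which $g$ and $h$ are affine functions of a parameter $\lambda$. A node off the line $x=0$ gives a double root of the cubic form $xg^2-4h=\lambda^2x\ell^2+O(\lambda)$, where $\ell$ is linear.

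The discriminant of this form has degree at most $8$ in $\lambda$, and it is not identically zero, by dimension. Its coefficient of $\lambda^8$ is the discriminant of $x\ell^2$, which vanishes. ∎

## 3. Reduction to seven points

Let $p_1,\dots,p_7,q_1,\dots,q_4$ be generic, and let $x_j$ be the abscissa of $p_j$. We consider Problem $Q$ for the $p_j$ and the four points obtained by dividing the ordinates of the $q_i$ by $\varepsilon$. The lower curve must contain the $p_j$, the upper curve must contain the $q_i$, and we need three nodes or necks in all.

First write the quartic, divided by $y^2$, in the form (2). The lower curve is $F_0y^2+gy+h$ with $\deg F_0\le2$. The upper curve is a conic through the $q_i$, so the roots of $F_0$ form a pair of $\iota$. We have the following limit solutions.

**(a)** The upper curve is tangent to the axis at one of the two fixed points $a$ of $\iota$, and the lower curve is a solution of $A(a)$. There is a neck at $a$. The total weight is $4n_A$.

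**(b)** The upper curve is one of the three pairs of lines, and the lower curve is a solution of $B(a_{ij},a_{kl})$. The total weight is $3n_B$.

**(c)** The lower curve is the union of the line $x=x_j$ and a solution of $G(\iota(x_j))$ through the other six points. The total weight is $7n_G$.

**(d)** The lower curve is the union of a solution of $E$, whose leading coefficient $f$ has root $\beta$, and the line $x=\iota(\beta)$. The total weight is $n_E$.

**(e)** The lower curve is the union of two hyperbolas. One passes through four of the $p_j$ and has a vertical asymptote $x=\beta$. The other passes through the remaining three and has the asymptote $x=\iota(\beta)$. The total weight is $\binom74=35$.

In (c)–(e) all three nodes lie on the lower curve, and $F_0$ determines the upper conic.

Next write the quartic, divided by $y$, in the form (2). The lower curve is $F_0y+h$ with $\deg F_0\le3$, and the upper curve is a cubic. We have three more kinds of limit solutions.

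**(f)** The lower curve is a solution of $S$. The upper curve consists of the conic through three of the $q_i$ tangent to the axis at $\alpha$, and the line joining the fourth to $(\gamma,0)$. There is a neck at $\alpha$. The total weight is $4\cdot2\,n_S=8n_S$.

**(g)** The lower curve is the union of the line $x=x_j$ and the curve $Ry+h$ through the other six points, where $\deg R\le2$ and $\deg h\le3$. Let $\beta,\beta'$ be the roots of $R$, in either order. The upper curve consists of the conic through three of the $q_i$ and $(x_j,0)$, $(\beta,0)$, and the line joining the fourth to $(\beta',0)$. The total weight is $7\cdot4\cdot2=56$.

**(h)** The lower curve is the curve $(x-a_{ij})Ry+h$ through all seven points, where $\deg R\le2$ and $\deg h\le4$. The upper curve consists of the line $q_iq_j$ and two lines joining the other two $q$'s to the roots of $R$, in either order. The total weight is $6\cdot2=12$.

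Since the data are generic, the components named here are irreducible. They meet transversally at smooth points off the axis, and the indicated roots are distinct.

These zeros of the limit system are isolated. In (a) and (b) the neck or the upper node fixes $F_0$, and the lower curve is an isolated solution of $A$ or $B$. In the other cases a nearby zero has nodes near all the given ones. By the genus formula, each reducible curve in the list then stays reducible, with components close to the given ones. These components satisfy the conditions in the description, which determine them locally.

The resulting quartics are irreducible for small generic $\varepsilon$. Indeed, a reducible quartic through eleven generic points contains a line through two of them. In the limit one of the following would occur:

- the lower curve contains a line $p_ip_j$;
- the lower curve contains a line $x=a_{ij}$;
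- the upper curve contains a line joining some $q_i$ to some $(x_j,0)$.

None of these occurs in (a)–(h).

For real data, all the limit solutions are real and all necks are positive, provided that the following conditions hold.

- **R1.** The fixed points $a$ of $\iota$ are real. The two tangent conics have positive side, and each $A(a)$ has $49$ real solutions with positive side.
- **R2.** Each $B(a_{ij},a_{kl})$ has $69$ real solutions.
- **R3.** Each $G(\iota(x_j))$, for the six points other than $p_j$, has $10$ real solutions.
- **R4.** Problem $E$ has $12$ real solutions.
- **R5.** Problem $S$ has $4$ real solutions. The side of each agrees with the sides of the four conics attached to it in (f).
- **R6.** The polynomials $R$ in (g) and (h) have distinct real roots.

Lemma 3 now gives

**Proposition 1.** *We have*
$$4n_A+3n_B+7n_G+n_E+8n_S+103\le620. \tag{3}$$
*If all problems are exact and some generic real $p_j,q_i$ satisfy* R1–R6, *then Theorem 2 holds.*

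## 4. Construction of six points

Let $\Lambda$ be the pencil of curves $R(x)w+h(x)$ through six points, where $\deg R\le2$ and $\deg h\le4$.

**Proposition 2.** *We have $n_D\ge14$, $n_G\ge10$ and $n_H=7$. There are six generic real points with the following properties.*

1. *Two members of $\Lambda$ have $R=(x-\alpha)^2$. For both, $\alpha$ is real and $h(\alpha)<0$.*
2. *On the member of $\Lambda$ with $R(0)=0$ we have $y\sim c_0/x^2$ as $x\to0$, where $c_0>0$.*
3. *For the member of $\Lambda$ with $h(0)=0$, the roots of $R$ are real and distinct.*
4. *For any five of the points, $H$ has seven real solutions, and the conic through these five meets $x=0$ in two distinct real points.*
5. *If all problems are exact, then $G(0)$ has ten real solutions, and $D$ has fourteen real solutions with positive side.*

*Proof.* Put
$$(t_1,t_2,t_3,t_4)=\left(\tfrac1{24},\,2,\,3,\,4\right).$$
Their product is $1$. The products $t_1t_j$ are $\frac1{12},\frac18,\frac16$, and the other products $t_it_j$ are $6,8,12$. Fix a transcendental $\theta\in(\frac1{15},\frac1{14})$ and take
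$$p_i=(t_i/\varepsilon,\;t_i^2)\quad(i\le4),\qquad p_5=\left(20,\;\tfrac1{20}-\theta\right),\qquad p_6=\left(\tfrac1{80},\;80-\theta\right).$$
We show that these points have the listed properties for small $\varepsilon>0$. By Lemma 1, the properties survive a perturbation to generic position.

We use (2) and Lemma 4 with $x$ and $y$ interchanged, so that the $F_k$ are polynomials in $y$. Put $u=1/x$. The points $p_5,p_6$ lie on the line $y+\theta=u$, at $u_5=\frac1{20}$ and $u_6=80$. Thus $u_5u_6=4$, and their ordinates satisfy $-1<y_5<0$ and $y_6>1$.

In each of the problems $D$, $G(0)$, $H$, the polynomial $F_0$ will be monic quadratic and the upper curve will be a conic. If this conic contains all four points $(t_i,t_i^2)$, then
$$F_0=(y-e)(y-e'),\qquad ee'=1,$$
and $F_0$ determines the conic. Five such conics are *special*:

- Three are pairs of nonparallel lines, with $\{e,e'\}=\{-t_it_j,-t_kt_l\}$. Each has a node.
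- Two have $e=e'=\pm1$. For these $F_1(e)<0$, by Lemma 4 applied to $t_2,t_3,t_4$.

*Problem $D$.* Divide the equation by $x^2$. The lower curve is a conic in $(u,y)$, with quadratic part $y^2+g(0)yu+h(0)u^2$ and linear part $g'(0)y+h'(0)u$.

Take a special upper conic, and put
$$m=-e-\theta,\qquad n=-e'-\theta,\qquad \eta=y+\theta-u.$$
In all five cases $0<mn<4$ and $1002^{-1}\le m/n\le1002$. The lower conics through $p_5,p_6$ with the given $F_0$ are
$$(\eta+m)(\eta+n)+\kappa u\eta+\frac{mn}4\bigl(u^2-(u_5+u_6)u\bigr)=0.$$
The equation in (1) means that $\kappa=\pm\sqrt{mn}$, and then $k=1-\kappa/2>0$. Evaluating the linear part in the direction $(u,y)=(1,k)$ gives
$$g'(0)k+h'(0)=-\frac{\kappa(m+n)}2-\frac{mn(u_5+u_6)}4.$$
This is negative, because $|m+n|<32\sqrt{mn}$ and $u_5+u_6>80$. So (1) holds and the side is positive.

If $e=e'=\pm1$, then $F_{-1}(e)=-\kappa m-m^2(u_5+u_6)/4<0$, so the neck is positive. We obtain real limit solutions of total weight $3\cdot2+2\cdot2\cdot2=14$.

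*Problem $G(0)$.* Divide the equation by $x$. The lower curve is $F_0+F_{-1}u$ with $\deg F_{-1}\le1$. It contains $p_5,p_6$ if and only if
$$F_0(y)+(y+\theta)F_{-1}(y)=K(y-y_5)(y-y_6),\qquad K=F_0(-\theta)/4. \tag{4}$$
So $F_0$ determines the lower curve. For $e=e'=\pm1$ we have $K>0$ and
$$F_{-1}(e)=K\,\frac{(e-y_5)(e-y_6)}{e+\theta}<0,$$
so both necks are positive. Thus the special conics give total weight $2\cdot2+3=7$.

The lower curve has a node when $F_0$ and $F_{-1}$ have a common root. By (4) this happens for three polynomials $F_0$, those vanishing at $y_5$, at $y_6$, or at $-\theta$. The total weight is $10$.

*Problem $H$.* The lower curve is as for $G(0)$, with $F_{-1}=h(0)$ constant.

Suppose first that the five points are $p_1,\dots,p_4$ and $p_j$, with $j=5$ or $6$. For each special conic, $F_{-1}=-F_0(y_j)/u_j\ne0$. This is negative when $e=e'$, so the necks are positive. The total weight is $7$.

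Suppose now that the five points are $p_5,p_6$ and three of the first four. Then (4) holds with $K=1$. So $F_0$ varies in the family $F_0(-\theta)=4$, and it determines both curves. It has a double root for $e=-\theta\pm2$, and then
$$F_{-1}=\frac{(e-y_5)(e-y_6)}{e+\theta}<0.$$
Since $\frac16<2+\theta<6$, an even number of the three factors $e+t_it_j$ in Lemma 4 is negative. Hence $F_1(e)<0$, and both necks are positive.

The upper conic is a pair of lines when $F_0$ vanishes at one of the three numbers $-t_it_j$. The other root of $F_0$ is then transcendental. So these three cases are distinct, and the two lines meet at a finite point off the axis. Also $F_{-1}\ne0$. The total weight is again $7$.

Lemmas 3 and 5 now give the statements about $n_D,n_G,n_H$, property 5, and the first half of property 4. For the second half, write the conic through five points as $F_0+\varepsilon F_1x+\varepsilon^2F_2x^2$. As $\varepsilon\to0$, its restriction $F_0$ to $x=0$ tends to $(y-y_j)(y-1/y_j)$ in the first case above, and to $(y-y_5)(y-y_6)$ in the second. Both have distinct real roots.

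*The pencil $\Lambda$.* The points $p_5,p_6$ lie on $w=1-\theta x$. So we can write
$$R(x)=\widehat R(\varepsilon x),\qquad h(x)=-(1-\theta x)R(x)-\varepsilon(x-x_5)(x-x_6)\,T(\varepsilon x),$$
with $\deg T\le2$. The conditions at the other four points are
$$(t_i^3+\theta t_i-\varepsilon)\,\widehat R(t_i)=(t_i-\varepsilon x_5)(t_i-\varepsilon x_6)\,T(t_i).$$
At $\varepsilon=0$ they say that $(X^2+\theta)\widehat R-XT=r_2\prod(X-t_i)$, where $r_2$ is the coefficient of $X^2$ in $\widehat R$. Setting $X=0$, we find that the limit pencil is given by
$$\widehat R=r_2(X^2+1/\theta)+r_1X.$$

Two members have a double root, at $X=\pm\theta^{-1/2}$. There, with $r_2=1$, we have $T(X)=-X^{-1}\prod(X-t_i)$. This is positive for both signs, because $3<\theta^{-1/2}<4$. So $h(\alpha)<0$, which proves property 1.

The members with $R(0)=0$ and with $h(0)=0$ both tend to the member $\widehat R=X$, $T=X^2+\theta$. Its discriminant $r_1^2-4r_2^2/\theta$ is positive, which gives property 3. Finally
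$$c_0=x_5x_6\,T(0)/\widehat R'(0)\to\theta/4>0,$$
which gives property 2. ∎

## 5. The seventh point

Fix points $p_1,\dots,p_6$ as in Proposition 2. All further parameters are taken generic together with these points.

The members of $\Lambda$ that have a node are the six members containing a line $x=x_j$. By dimension, these six members and the two members in property 1 satisfy $R(0)h(0)\ne0$. The member in property 2 has $R=x(x-\gamma)$ with $\gamma\ne0$ and $h(0)\ne0$.

**Lemma 6.** *We have $n_C\ge10+2n_D+n_G$. If all problems are exact, then $C(c)$ has $48$ real solutions for small $c>0$.*

*Proof.* With $u=1/x$, the curves in Problem $C(c)$ are
$$w^2+g(x)w+h(x)-c\,wu=0,\qquad \deg g\le2,\quad\deg h\le4.$$
This has the form (2), with $(w,u,c)$ in place of $(x,y,\varepsilon)$. The lower curve is $w^2+gw+h$, and
$$F_1=-w,\qquad F_0=w^2+g(0)w+h(0),\qquad F_{-1}=g'(0)w+h'(0).$$
There are three kinds of limit solutions.

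- The lower curve is a union of two graphs $w=\text{quadratic}$, each through three of the points. It has two nodes. There are ten such curves.
- The lower curve is a solution of $D$, and there is a neck at $w=k$. The neck is positive exactly when the side of the solution is positive.
- We have $h(0)=0$, and the lower curve is $x$ times a solution of $G(0)$. Here $g(0)\ne0$ by dimension. The upper curve $w\,(w+g(0)-u)$ supplies the second node.

These are isolated. In the first case a nearby lower curve with two nodes is again a union of two graphs. In the third case the upper curve has a node only if $h(0)=0$.

Problem $G(0)$ has $n_G$ solutions, since a translation in $x$ makes its data generic. Now apply Lemma 3 and Proposition 2. ∎

We choose the remaining parameters in the following order.

1. Take $\xi>0$ so small that Lemma 1 passes from $G(0)$ to $G(\xi)$.
2. Take $c\in(0,c_0)$ small enough for Lemma 6 and for the argument on R3 below.
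3. Put $(\tau_1,\dots,\tau_4)=(t_1/\nu^3,\ \nu t_2,\ \nu t_3,\ \nu t_4)$, with $\nu$ so large that
$$\tau_1\tau_j<1<\sqrt{c_0/c}<\tau_i\tau_j\qquad(i,j\ge2,\ i\ne j). \tag{5}$$
4. For small $\delta>0$, put
$$p_7=(\delta^2/\xi,\;c/\delta^2),\qquad q_i=(\delta\tau_i^2,\;\tau_i).$$

By Lemma 4, $\iota(x)=\delta^2/x$ and $a_{ij}=-\delta\tau_i\tau_j$. The conic through $q_i,q_j,q_k$ tangent to the axis at $\delta\alpha'$ has side
$$\operatorname{sign}\,(\alpha'+\tau_i\tau_j)(\alpha'+\tau_i\tau_k)(\alpha'+\tau_j\tau_k). \tag{6}$$

**Proposition 3.** *We have*
$$n_A\ge n_C+1,\qquad n_B\ge n_C+21,\qquad n_E\ge n_G+2,\qquad n_S\ge4.$$
*If all problems are exact, then* R1–R6 *hold for small $\delta$.*

*Proof.* We let $\delta\to0$ in each problem.

*Problems $A$ and $B$.* The curves are $\lambda fy^2+gy+h$, up to a common factor, where
$$f(x)=\delta^2\widehat f(x/\delta),\qquad \widehat f(X)=(X-\zeta)(X-1/\zeta).$$
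Here $\zeta=\pm1$ for $A$, and $\zeta=-\tau_i\tau_j<0$ for $B$. We also use the chart $x=\delta X$, $y=Y/\delta^2$, in which $p_7\to(0,c)$. There are three types of limit solutions, distinguished by the order of $\lambda$.

**Type I: $\lambda=1$.** The condition at $p_7$, divided by the ordinate of $p_7$, tends to $c+g(0)=0$. So each solution of $C(c)$ is a limit solution. The open conditions hold because $g(0)\ne0$. For $A$, the side is the sign of $c$, which is positive.

**Type II, for $B$ only.** Put $\lambda=\delta\lambda_1$ and $g=xR+\delta\mu$. The equation has the form (2) with $\varepsilon=\delta$. Its lower curve $xRy+h$ is a member of $\Lambda$. In the chart $(X,Y)$, the equation multiplied by $\delta$ tends to
$$Y\bigl(\lambda_1\widehat f(X)\,Y+R(0)X+\mu\bigr)=0.$$
The condition at $p_7$ becomes $\lambda_1c+\mu=0$. This curve has a node with $Y\ne0$ exactly when $R(0)X+\mu$ vanishes at a root $\zeta'\in\{\zeta,1/\zeta\}$ of $\widehat f$. Then
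$$\lambda_1=R(0)\zeta'/c.$$

For the second node, take one of the six nodal members of $\Lambda$, or one of the two members with a neck $R=(x-\alpha)^2$. At such a neck,
$$F_1(\alpha)F_{-1}(\alpha)=\lambda_1\alpha^2h(\alpha)=\alpha^4\zeta'h(\alpha)/c>0,$$
because $\zeta'<0$ and $h(\alpha)<0$. So we have real limit solutions with positive necks, of total weight $2(6+2\cdot2)=20$. The resulting curves contain no vertical line, since $h(0)\ne0$.

**Type III.** Put $\lambda=\delta^2\lambda_2$ and $g=f\ell+\delta\mu_1x+\delta^2\mu_0$, with $\deg\ell\le1$. In the original chart the limit is $x^2\ell y+h$. This is the member of $\Lambda$ in property 2, so $c_0=-h(0)/\ell(0)$. In the chart $(X,Y)$ the limit is
$$\lambda_2\widehat f\,Y^2+\bigl(\ell(0)\widehat f+\mu_1X+\mu_0\bigr)Y+h(0)=0. \tag{7}$$
Take $\mu_1=0$, $\mu_0=-\lambda_2c_0$ and $\lambda_2=-\ell(0)/c$. Then (7) becomes
$$\lambda_2\,(Y-c)\bigl(\widehat f(X)Y-c_0\bigr)=0.$$
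This curve contains $(0,c)$ and has two nodes, at $Y=c$, $\widehat f(X)=c_0/c$.

This zero is isolated. A nearby curve (7) with two nodes is reducible, since it has bidegree $(2,2)$. So it equals $(\lambda_2Y+m)(\widehat fY+n(X))$ with $m$ constant. From $mn=h(0)$ we see that $n$ is constant. Hence $m=\ell(0)$, $\mu_1=0$ and $\mu_0=-\lambda_2c_0$. Since $c\ne c_0$, the point $(0,c)$ lies on the first factor only, and this determines $\lambda_2$.

The resulting curve contains no vertical line, as $h(0)\ne0$. For $A$ we have $-g(\delta\zeta)/\lambda\to-\mu_0/\lambda_2=c_0$, so the side is positive.

Types I and III give $n_A\ge n_C+1$, and all three types give $n_B\ge n_C+21$. The conics tangent to the axis at $\pm\delta$ have positive side, by (5) and (6) for the triple $q_2,q_3,q_4$. Under exactness, Lemmas 3 and 6 give R1 and R2.

*Problem $E$.* The condition at $p_7$ tends to $f(0)=0$, so the solutions of $G(0)$ are limit solutions.

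For two more, use (2) with $\varepsilon=\delta^2$. The lower curve $gy+h$ passes through the six points. Multiplied by $x$, it is the member of $\Lambda$ in property 3, so $g$ has two distinct real roots. The upper curve is $g+F_1y$ with $\deg F_1\le1$. It has a node exactly when $F_1$ vanishes at one of these roots. The condition that it pass through $(0,c)$ then determines $F_1$. Thus $n_E\ge n_G+2$, and R4 holds under exactness.

*Problem $S$.* The condition at $p_7$ is
$$c\,(x_7-\alpha)^2(x_7-\gamma)+\delta^2h(x_7)=0.$$
Two limit solutions have $\gamma=0$ and are the members of $\Lambda$ in property 1. Their side is the sign of $\alpha$. For small $\delta$ this agrees with (6), where $\alpha'=\alpha/\delta$.

For two more, put $\alpha=\delta\alpha'$. The limit curve is the member of $\Lambda$ in property 2, with $c_0=h(0)/\gamma$. The condition at $p_7$ tends to $\alpha'^2=c_0/c$. Both solutions have positive side. By (5), the product in (6) is positive for $\alpha'=\pm\sqrt{c_0/c}$ and every triple, since it has either no negative factors or two. Thus $n_S\ge4$, and R5 holds under exactness.

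*Condition* R3. For $j=7$ we have $\iota(x_7)=\xi$, and R3 holds by the choice of $\xi$.

Let $j\le6$. Let $\mathcal P$ be the pencil of cubics $xy^2+xgy+h$ through the five points other than $p_j$ and $p_7$. By Proposition 2 it contains seven real solutions of $H$. It also contains the union of the line $x=0$ and the conic $\Omega$ through the five points, which has two real nodes on $x=0$.

None of these nine nodes is a base point of $\mathcal P$. Indeed, a solution of $H$ does not meet the line $x=0$. It meets $\Omega$ in six points counted with multiplicity, five of which are given. If its node were on $\Omega$, the node would be a given point, which is impossible by dimension.

So the critical value at each of the nine nodes has nonzero derivative along $\mathcal P$. By the implicit function theorem, these nine real nodes persist in every nearby real pencil.

A cubic $(x-\delta^2/x_j)y^2+gy+h$ contains $p_7$ when
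$$c\,(1/\xi-1/x_j)+g(x_7)+\delta^2h(x_7)/c=0.$$
For small $c$, and then small $\delta$, the cubics of $G(\iota(x_j))$ therefore lie in a pencil close to $\mathcal P$. So this problem has nine real solutions. Its data are generic, so under exactness it has ten solutions. The tenth is real as well, since nonreal solutions come in pairs.

*Condition* R6. In (g) with $j=7$, this is property 3.

In (g) with $j\le6$, and in (h), the linear condition at $p_7$ tends to $R(0)=0$. In (g) the limit is the unique curve $x(x-\gamma)y+h$, with $\deg h\le3$, through five generic points. In (h) the limit is the member of $\Lambda$ in property 2. In both cases $R$ tends to $x(x-\gamma)$ with $\gamma$ real and nonzero, so its roots are real and distinct. ∎

## 6. Counting and proof of Theorem 2

Propositions 2 and 3 and Lemma 6 give, without any assumption,
$$n_D\ge14,\qquad n_G\ge10,\qquad n_C\ge10+2n_D+n_G\ge48,$$
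$$n_A\ge n_C+1\ge49,\qquad n_B\ge n_C+21\ge69,\qquad n_E\ge12,\qquad n_S\ge4.$$
Hence the left side of (3) is at least
$$4\cdot49+3\cdot69+7\cdot10+12+8\cdot4+103=620.$$
So equality holds in (3) and in each of these inequalities, and all the problems are exact.

*Proof of Theorem 2.* By Proposition 3 there are real points $p_1,\dots,p_7,q_1,\dots,q_4$ satisfying R1–R6. These conditions survive small real perturbations, by Lemma 1 and the continuity of sides and roots. So they hold for some generic real points, and Proposition 1 applies. ∎

## 7. Proof of Theorem 1

By Theorem A, $240\le r\le620$. The number $r$ is even, since nonreal quartics come in pairs. Both extreme values are attained, by Theorems A and 2. It remains to show that no even value is skipped.

Let $M$ be the space of stable maps to $\mathbb P^2$ of genus $0$ and degree $4$ with eleven marked points. The evaluation map $\mathrm{ev}:M\to(\mathbb P^2)^{11}$ is proper of degree $620$. Let $\Gamma\subset M$ be the closure of the set of maps whose image has one ordinary cusp and otherwise only nodes.

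We use the following result of Kass, Levine, Solomon and Wickelgren [9, Theorem 1.3]. There is a subvariety $Z\subset(\mathbb P^2)^{11}$ of codimension at least two, over whose complement $\mathrm{ev}$ is a map of smooth varieties. There it is étale outside $\Gamma$, and its Jacobian vanishes to first order along $\Gamma$.

Put $W=\mathrm{ev}(\Gamma)$. We enlarge $Z$, keeping it real and of codimension at least two, so that:

- $W\setminus Z$ is a smooth hypersurface, over which $\Gamma\to W$ is étale;
- the points of $\Gamma$ over $W\setminus Z$ are irreducible quartics with eleven distinct smooth marked points.

At such points $\mathrm{ev}$ has local degree two.

We claim that, after a further enlargement of $Z$, each fibre over $W\setminus Z$ contains only one point of $\Gamma$. The marked points move freely on the curve, so each component of $\Gamma$ is invariant under their permutations. Hence so is each component of $W$, and its equation involves all eleven points. The conormal vector $(\sigma_1,\dots,\sigma_{11})$ at a general point of $W$ therefore has all $\sigma_i\ne0$.

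Moving the $i$th point along the quartic does not leave $W$. So the tangent line of the quartic at that point is $\ker\sigma_i$. Two cuspidal quartics in the same fibre would thus be tangent at eleven points. Since $22>16$, they coincide by Bézout's theorem. This proves the claim.

Consequently $\mathrm{ev}$ is étale at $618$ points of each fibre over $W\setminus Z$. Join a configuration with $r=240$ to one with $r=620$ by a path in $(\mathbb{RP}^2)^{11}$ that avoids $Z$ and meets $W$ finitely many times. The number of real points of the fibre is locally constant off $W\cup Z$. At each crossing of $W$, the $618$ étale points remain real or remain nonreal, so this number changes by at most two. It therefore takes every even value between $240$ and $620$. Each value is taken on an open set, and hence at a generic configuration. ∎
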